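\documentclass[11pt]{article}
\usepackage{jheppub}
\usepackage{amsmath,amssymb}

\def\R{{\mathbb R}}
\def\S{{\mathbb S}}
\def\Z{{\mathbb Z}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\Cl}{\mathrm{Cl}_2}
\newcommand{\cW}{\mathcal W}
\newcommand{\cU}{\mathcal U}

\title{Doubly nonperturbative glueballs in super-Yang-Mills theory for all gauge groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{We determine the center-neutral bound states at the lowest two-particle threshold of four-dimensional ${\cal N}=1$ super-Yang-Mills theory on a small circle, for every simple gauge group. Only the $SU(2)$ case was known. A chiral supermultiplet containing two dual photons is always bound. A second one, containing two holonomy scalars, is bound for all groups except $SU(2)$, $E_6$ and $E_7$. The binding energies scale as $\exp(-e^{c/g^2})$, and we compute their exponents. The lightest glueball is such a bound state precisely for $SU(N)$, $Sp(N)$ and $Spin(2N)$. For $SU(N\geq3)$ the two multiplets have the same leading exponent. The one-loop K\"ahler metric splits the exponents at relative order $g^4$ and makes the dual photon multiplet the lighter one.}

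\begin{document}
\maketitle

\section{Introduction and summary}

Confinement in ${\cal N}=1$ super-Yang-Mills theory (SYM) becomes a weak-coupling problem on $\R^3\times\S^1$ when the circle size $L$ is small. The gauge group abelianizes, and monopole-instantons give an exponentially small mass to the dual photons and their superpartners \cite{SW,DHK,Unsal}; see \cite{Notes} for a review. These particles move in two space dimensions, where an arbitrarily weak attraction binds \cite{Simon}. Their couplings are already nonperturbative, so the binding energies are iterated exponentials of $1/g^2$.

Aitken, Cherman, Poppitz and Yaffe found this effect in deformed Yang-Mills theory \cite{ACPY}. Anber and Poppitz \cite{AP} then treated $SU(2)$ SYM and showed that its lightest glueball, meaning its lightest center-neutral excitation, is a chiral supermultiplet of such bound states. They left higher rank open, noting that the masses are then mostly of Dirac type and that heavy, unstable modes must be included. To our knowledge the problem has remained open. A recent rigorous construction of a weakly bound glueball \cite{Misumi} concerns nonsupersymmetric $SU(2)$ theory on $\R^2\times T^2$, where the binding energy is a power of the coupling.

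In this paper, we solve the problem for every simple, simply connected gauge group $G$. Let $h$ be the dual Coxeter number and $m$ the mass gap. Let $\ell$ be the smallest nonzero eigenvalue of the Laplacian (\ref{Delta}) on the affine Dynkin diagram. There are two small parameters,
\begin{equation}\label{params}
\epsilon=\frac{g^2h}{8\pi^2}\,,\qquad \lambda=\frac{\ell\, mL}{\epsilon}\sim e^{-1/\epsilon}\,,
\end{equation}
where the last relation holds up to powers of $\epsilon$. We shall see that each two-particle channel is characterized by a number $\gamma$. The channel has a bound state if and only if $\gamma>0$, and the state has mass $2m-E_b$ with
\begin{equation}\label{main}
\log\frac{m}{E_b}=\frac{8\pi}{\gamma\lambda}\,\bigl[1+O(\epsilon)\bigr]\,.
\end{equation}

\subsection{Results and outline}

In Section \ref{eft} we express the couplings of the long-distance theory through eigenfunctions on the affine Dynkin diagram. In Section \ref{schr} we show that supersymmetry leaves three kinds of $S$-wave channel. One is a chiral multiplet containing two dual photons, called the $\sigma$ multiplet. Another is a chiral multiplet containing two holonomy scalars, called the $\phi$ multiplet. The third is a massive vector multiplet. Their couplings are computed in Section \ref{match} and evaluated in Sections \ref{sun} and \ref{other}. At the threshold $2m$, in the center-neutral sector, we find the following; see Table \ref{tab}.

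\begin{enumerate}
\item Exactly one $\sigma$ multiplet is bound, for every $G$.
\item Exactly one $\phi$ multiplet is bound, unless $G$ is $SU(2)$, $E_6$ or $E_7$, in which case there is none. No vector multiplet is bound.
\item The lightest glueball is the $\sigma$ multiplet for $SU(N)$. It is the $\phi$ multiplet for $Sp(N\geq2)$ and $Spin(2N\geq8)$. For all other groups it is an elementary multiplet, that is, a single neutral dual photon with its superpartners.
\item For $SU(N\geq3)$, both binding energies obey
\begin{equation}\label{sunlead}
\log\frac{m}{E_{\sigma,\phi}}=\frac{g^2N}{2\pi mL}\cot^2\frac{\pi}{N}\,\bigl[1+O(\epsilon)\bigr]\,,
\end{equation}
and they are separated by
\begin{equation}\label{split}
\frac{\log(m/E_\phi)}{\log(m/E_\sigma)}=1+24\,\epsilon^2\cot\frac{\pi}{N}\;\Cl\Bigl(\pi-\frac{2\pi}{N}\Bigr)+O(\epsilon^3)\,.
\end{equation}
Here $\Cl(\theta)=\sum_{n\geq1}\sin(n\theta)/n^2$ is the Clausen function, which is positive for $0<\theta<\pi$.
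\end{enumerate}
For $SU(N)$ we also find all the center-charged bound states at this threshold.

\begin{table}[t]
\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|cccccc}
$G$ & $h$ & $\ell$ & $\gamma_\sigma$ & $\gamma_\phi$ & $r_0$ & lightest\\ \hline
$SU(2)$ & $2$ & $4$ & $1$ & $-1$ & -- & $\sigma$\\
$SU(N\geq3)$ & $N$ & $4\sin^2\frac\pi H$ & $\frac2r$ & $\frac2r$ & -- & $\sigma$\\
$Sp(N\geq2)$ & $N+1$ & $8\sin^2\frac\pi H$ & $\frac1r+\frac1{r+2}$ & $\frac1r+\frac1{r-2}$ & $r$ & $\phi$\\
$Spin(N\geq10)$, even & $N-2$ & $8\sin^2\frac\pi H$ & $\frac1r+\frac1{r+2}$ & $\frac1r+\frac1{r-2}$ & $r$ & $\phi$\\
$Spin(N\geq9)$, odd & $N-2$ & $8\sin^2\frac\pi H$ & $\frac1r+\frac1{r+2}$ & $\frac1r+\frac1{r-2}$ & $1$ & e\\
$Spin(8)$ & $6$ & $2$ & $44/15$ & $40/3$ & $3$ & $\phi$\\
$Spin(7)$ & $5$ & $2$ & $16/19$ & $6.74\,\epsilon$ & $1.38$ & e\\
$G_2$ & $4$ & $2.536$ & $1.671$ & $1.756$ & $1$ & e\\
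$F_4$ & $9$ & $1.547$ & $1.469$ & $12.36$ & $1$ & e\\
$E_6$ & $12$ & $1.268$ & $1.691$ & $-3.03/\epsilon$ & $2-3\epsilon\log2$ & e\\
$E_7$ & $18$ & $0.936$ & $0.245$ & $-6.93$ & $1.65$ & e\\
$E_8$ & $30$ & $0.851$ & $1.986$ & $15.97$ & $1$ & e
\end{tabular}
\caption{Center-neutral couplings at the threshold $2m$. Here $r=4\cos^2(\pi/H)$, with $H=N$ for $SU(N)$, $H=2N+2$ for $Sp(N)$ (of rank $N$), and $H=N-2$ for $Spin(N)$. The lightest neutral elementary multiplet has mass $r_0m$. The last column identifies the lightest glueball, with ``e'' for elementary. The first row is the result of \cite{AP}. Decimals are values of closed forms given in Section \ref{other}.}
\label{tab}
\end{table}

\subsection{Summary}

Doubly nonperturbative scales thus occur in SYM for every gauge group. They are stable states in all cases, since they lie below every multiparticle continuum. The $SU(2)$ pattern is not typical, however. At higher rank the exchange of other modes is as important as the quartic interaction, and it usually turns the repulsion between holonomy scalars into an attraction. Two light chiral multiplets also appear in the effective action proposed for SYM on $\R^4$ in \cite{FGS}, but we cannot follow our states to large $L$.

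The K\"ahler metric, which could be neglected in \cite{AP}, decides several qualitative questions here. It orders the two $SU(N)$ multiplets, detunes threshold resonances in $SU(4)$ and $E_6$, and fixes the sign of $\gamma_\phi$ in $Spin(7)$.

Our results are derived within the semiclassical effective field theory (EFT), at fixed $G$ as $L\to0$. The superpotential, the one-loop metric and the Toda coupling data are taken from the literature. We determine exponents and not prefactors. A relative correction of any order $\epsilon^n$ to the exponent in (\ref{main}) matters more than the prefactor does.

\section{The EFT for a general gauge group}
\label{eft}

Long roots are normalized to $\alpha^2=2$. The nodes $\nu$ of the affine Dynkin diagram carry coroots $\alpha_\nu^\vee$ and dual Kac labels $n_\nu$, with $\sum_\nu n_\nu\alpha_\nu^\vee=0$ and $\sum_\nu n_\nu=h$. The light fields are chiral superfields $X^I$ valued in the Cartan subalgebra, which we measure from one of the $h$ equivalent vacua. Their superpotential and bosonic Lagrangian are \cite{SW,DHK,PSU,APT}
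\begin{equation}\label{L}
W=L\Lambda^3\sum_\nu n_\nu\, e^{\alpha_\nu^\vee\cdot X}\,,\qquad
{\cal L}=\frac{(S^{-1})_{IJ}}{2L}\,\partial X^I\!\cdot\partial\bar X^J-2L\,S_{IJ}\,\partial_IW\,\overline{\partial_JW}\,.
\end{equation}
The first equation fixes our normalization of the strong scale $\Lambda$, taken real. We need the following properties of (\ref{L}).

\begin{enumerate}
\item The matrix $S_{IJ}$ of inverse abelian couplings depends on the holonomy $y$, which is related to $X$ by $d\,{\rm Re}X_I=-S_{IJ}\,dy_J$. With $S=8\pi^2/g^2$ and $g$ taken at a scale of order $1/L$, the one-loop result of \cite{APT} is
\begin{equation}\label{metric}
S_{IJ}=S\,\delta_{IJ}+\frac32\sum_{\alpha>0}\alpha_I\alpha_J\bigl[\psi(\alpha\cdot y)+\psi(1-\alpha\cdot y)\bigr]+O(\epsilon)\,,
\end{equation}
where $\psi$ is the digamma function. In the vacuum $y=\rho/h+O(\epsilon)$, with $\rho$ the Weyl vector.
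\item Higher-derivative terms and nonperturbative corrections to the metric are suppressed by powers of $mL$, and we drop them.
\item The center of $G$ is unbroken. It permutes the terms of $W$ by automorphisms of the affine diagram \cite{APT,APglobal}.
\item The bosonic Lagrangian is invariant under $X\to\bar X$. Also, (\ref{L}) is the dimensional reduction of a 4d sigma model. It therefore has a spatial reflection that leaves the scalars invariant and reverses spins.
\item Since $\delta y\simeq-{\rm Re}X/S$, the terms of $S_{IJ}/S$ linear and quadratic in ${\rm Re}X$ are $O(\epsilon^2)$ and $O(\epsilon^3)$. Through relative order $\epsilon$, we may replace $S_{IJ}$ by its vacuum value $S\hat S_{IJ}$, with $\hat S=1+O(\epsilon)$. We do so until Section \ref{splitsec}.
\end{enumerate}

Set $X=(LS\hat S)^{1/2}x$ and $\cW=2W$. Then ${\cal L}=\frac12|\partial x|^2-\frac12\sum_a|\partial_a\cW|^2$. We write $x_a=\phi_a+i\sigma_a$, where $\phi_a$ are the holonomy scalars and $\sigma_a$ the dual photons.

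For functions on the nodes, define an average and a Laplacian by
\begin{equation}\label{Delta}
\av f=\frac1h\sum_\nu n_\nu f(\nu)\,,\qquad
(\Delta f)(\nu)=\sum_{\nu'}(\alpha_\nu^\vee\cdot\hat S\alpha_{\nu'}^\vee)\,n_{\nu'}f(\nu')\,.
\end{equation}
The operator $\Delta$ is symmetric with respect to $\av{\cdot}$ and annihilates constants. Let $v_a$ be orthonormal eigenvectors of $\hat S^{1/2}(\sum_\nu n_\nu\alpha_\nu^\vee\otimes\alpha_\nu^\vee)\hat S^{1/2}$, with eigenvalues $\ell_a$. Then
\begin{equation}
f_a(\nu)=\sqrt{h/\ell_a}\;\alpha_\nu^\vee\cdot\hat S^{1/2}v_a
\end{equation}
obeys $\Delta f_a=\ell_af_a$, $\av{f_a}=0$ and $\av{f_af_b}=\delta_{ab}$. Together with the constant function, the $f_a$ form a complete set. In this basis
\begin{equation}
\cW=2L\Lambda^3\sum_\nu n_\nu\exp\Bigl[\sum_a\sqrt{LS\ell_a/h}\;f_a(\nu)\,x_a\Bigr]\,,\qquad m_a=2S\ell_a\Lambda^3L^2\,.
\end{equation}

The indices $i,j,k,l$ will label the modes of smallest mass $m$, which have eigenvalue $\ell$. We call them light flavors. The index $c$ runs over all modes, excluding the constant function, and $r_c=m_c/m$. The derivatives of $\cW$ in the vacuum satisfy
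\begin{equation}\label{couplings}
\cW_{ijkl}=\lambda\av{f_if_jf_kf_l}\,,\qquad
\cW_{ijc}\cW_{klc}=\lambda\, m_c\av{f_if_jf_c}\av{f_kf_lf_c}\,,
\end{equation}
with no sum on $c$, where $\lambda=S\ell mL/h$ as in (\ref{params}). For $SU(2)$ this is the coupling $\lambda$ of \cite{AP}, whose parameters are $\mu=m$ and $M=1/(4SL)$.

In the real basis $f_a$ every mass term is of Majorana type. A Dirac multiplet is just a pair of degenerate flavors, so the $SU(2)$ nonrelativistic supersymmetry algebra of \cite{AP} applies flavor by flavor. After a rescaling, it acts on each particle at rest as two fermionic oscillators,
\begin{equation}
\{q_s,q_{s'}^\dagger\}=\delta_{ss'}\,,\qquad \{q_s,q_{s'}\}=0\,,\qquad s=\uparrow,\downarrow .
\end{equation}
The Fock vacuum $\ket{\Omega_i}$ is a complex combination of $\ket{\phi_i}$ and $\ket{\sigma_i}$, and $q_s^\dagger\ket{\Omega_i}$ are the gauginos. With $P=q_\uparrow^\dagger q_\downarrow^\dagger$ and a flavor-independent choice of phases,
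\begin{equation}\label{onep}
\ket{\phi_i}=\tfrac1{\sqrt2}(1+P)\ket{\Omega_i}\,,\qquad \ket{\sigma_i}\propto(1-P)\ket{\Omega_i}\,.
\end{equation}

\section{The two-particle Schr\"odinger equations}
\label{schr}

All exchanged particles have mass at least $m$. At momenta much smaller than $m$, the force between two light particles is therefore a contact interaction $C\,\delta^{(2)}(\vec x)$, where $C$ is a matrix acting on spin and flavor. Terms with derivatives are irrelevant and do not bind at weak coupling.

To constrain $C$, we separate total and relative supercharges, following the treatment of supersymmetric atoms in \cite{BJRW}:
\begin{equation}
Q_s=\frac{q_{1s}+q_{2s}}{\sqrt2}\,,\qquad R_s=\frac{q_{1s}-q_{2s}}{\sqrt2}\,.
\end{equation}
The internal space of the pair is ${\cal F}_Q\otimes{\cal F}_R\otimes(\text{flavor})^{\otimes2}$, where each Fock space ${\cal F}$ has dimension four. Since $C$ commutes with $Q_s$ and $Q_s^\dagger$, it acts trivially on ${\cal F}_Q$. Particle exchange sends $R_s\to-R_s$ and swaps the flavors. In the $S$-wave, the even states of ${\cal F}_R$ thus come with symmetric flavor tensors, and the odd states with antisymmetric ones.

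In each Fock space we use the basis $\ket\pm=(1\pm P)\ket0/\sqrt2$, $\ket\uparrow$, $\ket\downarrow$. The definitions give
\begin{equation}
P_1+P_2=P_Q+P_R\,,\qquad P_1P_2=P_QP_R\,,\qquad P_1-P_2=Q_\uparrow^\dagger R_\downarrow^\dagger+R_\uparrow^\dagger Q_\downarrow^\dagger\,.
\end{equation}
It follows from (\ref{onep}) that
\begin{align}
\ket{\phi\phi}&=\ket+_Q\ket+_R\,, & \ket{\phi\sigma}+\ket{\sigma\phi}&\propto\ket+_Q\ket-_R+\ket-_Q\ket+_R\,,\nonumber\\
\ket{\sigma\sigma}&\propto\ket-_Q\ket-_R\,, & \ket{\phi\sigma}-\ket{\sigma\phi}&\propto\ket\uparrow_Q\ket\downarrow_R-\ket\downarrow_Q\ket\uparrow_R\,.\label{states}
\end{align}
The matrix element of $C$ between $\ket+_R$ and $\ket-_R$ is proportional to the amplitude for $\phi\phi\to\phi\sigma+\sigma\phi$, which vanishes by $X\to\bar X$. Rotations forbid any other mixing within ${\cal F}_R$. The reflection equates the blocks $\ket\uparrow_R$ and $\ket\downarrow_R$.

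Hence $C$ consists of three flavor matrices, which we write as $-\lambda\Gamma^A/2m$ with $A=\phi,\sigma,V$. The matrices $\Gamma^\phi$ and $\Gamma^\sigma$ belong to $\ket+_R$ and $\ket-_R$. They act on symmetric tensors, and each eigenvector gives a chiral multiplet. The matrix $\Gamma^V$ acts on antisymmetric tensors, and each eigenvector gives the eight states of a massive 4d vector multiplet. By (\ref{states}), all three can be read off from amplitudes of scalars.

For an eigenvalue $\gamma$ of $\Gamma^A$, the relative motion obeys
\begin{equation}
\Bigl[-\frac{\nabla^2}{m}-\frac{\gamma\lambda}{2m}\,\delta^{(2)}(\vec x)\Bigr]\Psi=E\,\Psi\,.
\end{equation}
Summing the Born series with a momentum cutoff $\Lambda_{UV}\sim m$ gives the standard result \cite{Jackiw,Kaplan}
\begin{equation}\label{T}
T(E)^{-1}=-\frac{2m}{\gamma\lambda}+\frac m{4\pi}\log\frac{\Lambda_{UV}^2}{-mE}\,.
\end{equation}
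There is one pole below the cutoff if $\gamma>0$ and none if $\gamma<0$. Its position $E=-E_b$ gives (\ref{main}).

\section{Matching to the relativistic theory}
\label{match}

Let $-\cU$ be the relativistic amplitude for $ij\to kl$ at threshold. For $\phi\phi$ or $\sigma\sigma$ scattering, the Born approximation gives $2C=\cU/4m^2$, where the factor of two comes from Bose symmetry. For $\phi_i\sigma_j\to\phi_k\sigma_l$ it gives $C=\cU/4m^2$, and the part antisymmetric in $k,l$ determines $\Gamma^V$.

The tree amplitudes are computed in Appendix \ref{appA}. Define
\begin{align}
\kappa&=\av{f_if_jf_kf_l}\,, & s_c&=\av{f_if_jf_c}\av{f_kf_lf_c}\,,\nonumber\\
t_c&=\av{f_if_kf_c}\av{f_jf_lf_c}\,, & u_c&=\av{f_if_lf_c}\av{f_jf_kf_c}\,.
\end{align}
Inserting (\ref{couplings}) into (\ref{Upp})--(\ref{Ups}), we obtain
\begin{align}
\Gamma^\phi_{ij,kl}&=-\kappa+\sum_c\Bigl[\frac{r_c}{r_c-2}\,s_c+\Bigl(\frac1{r_c}+1\Bigr)(t_c+u_c)\Bigr]\,,\nonumber\\
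\Gamma^\sigma_{ij,kl}&=\kappa+\sum_c\Bigl[-\frac{r_c}{r_c+2}\,s_c+\Bigl(\frac1{r_c}-1\Bigr)(t_c+u_c)\Bigr]\,,\label{master}\\
\Gamma^V_{ij,kl}&=\sum_c\frac{t_c-u_c}{r_c}\,.\nonumber
\end{align}
In a complex flavor basis, the outgoing $f_k$ and $f_l$ are conjugated.

There is a useful check. By (\ref{states}), the part of $\phi\sigma$ scattering symmetric in flavor must equal $\frac12(\Gamma^\phi+\Gamma^\sigma)$. Both (\ref{master}) and the independent amplitude (\ref{Ups}) give $\sum_c[2r_cs_c/(r_c^2-4)+(t_c+u_c)/r_c]$ for this quantity.

Each loop of the EFT costs a factor of $\lambda$. The only loop singularities at threshold come from two light particles in the $s$-channel, and (\ref{T}) sums these. The remaining loops shift $\Gamma^A$ by $O(\lambda)$, up to powers of $1/\epsilon$ near a resonance. This is negligible compared with any power of $\epsilon$.

Two special cases of (\ref{master}) cover every group except $Spin(8)$. The first is a single light flavor $f$. Put $w_c=\av{f^2f_c}^2$. Completeness gives $\kappa=1+\sum_cw_c$, a relation familiar from Toda theory \cite{Fring}, and so
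\begin{equation}\label{real}
\gamma_\phi=-1+2\sum_cw_c\Bigl[\frac1{r_c}+\frac1{r_c-2}+1\Bigr]\,,\qquad
\gamma_\sigma=1+2\sum_cw_c\Bigl[\frac1{r_c}+\frac1{r_c+2}-1\Bigr]\,.
\end{equation}
For $SU(2)$ we have $f^2=1$, so $w_c=0$ and $\gamma_\sigma=-\gamma_\phi=1$. This reproduces \cite{AP}.

The second case is a complex pair $f,\bar f$ with $\av{|f|^2}=1$ and $\av{f^2}=0$. The neutral tensors are $f\otimes\bar f\pm\bar f\otimes f$, and their eigenvalues are twice the forward matrix element. In that element $s_c=t_c=w_c\equiv\av{|f|^2f_c}^2$ and $u_c=w_c'\equiv|\av{f^2f_c}|^2$. Completeness gives $\kappa=\sum_cw_c'$, and so
\begin{align}
\gamma_\phi&=2\sum_c\Bigl[\frac{w'_c}{r_c}+w_c\Bigl(\frac1{r_c}+1+\frac{r_c}{r_c-2}\Bigr)\Bigr]\,,\nonumber\\
\gamma_\sigma&=2\sum_c\Bigl[\frac{w'_c}{r_c}+w_c\Bigl(\frac1{r_c}-1-\frac{r_c}{r_c+2}\Bigr)\Bigr]\,,\qquad
\gamma_V=2\sum_c\frac{w_c-w'_c}{r_c}\,.\label{complex}
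\end{align}

\section{$\mathbf{SU(N>2)}$}
\label{sun}

Center symmetry forces the eigenfunctions to be $f_p(\nu)=e^{2\pi ip\nu/N}$, with center charge $p\neq0$ mod $N$. Their eigenvalues are given by $S\ell_p=4S_p\sin^2(\pi p/N)$, where $S_p$ are the eigenvalues of $S_{IJ}$ in the vacuum. Appendix \ref{appB} gives, for $0<p<N$,
\begin{equation}\label{Sp}
S_p=S-3N\log\Bigl(2Ne^{\gamma_E}\sin\frac{\pi p}N\Bigr)+O(\epsilon)\,.
\end{equation}
This agrees at large $N$ with the anomalous scaling found in \cite{CP}. The light flavors are $p=\pm1$. Since $f_1^2=f_2$ and $|f_1|^2=1$, the only modes exchanged are $p=\pm2$, with
\begin{equation}\label{rsun}
r=4\cos^2\frac\pi N\;\frac{S_2}{S_1}\,.
\end{equation}

\subsection{The bound states}

In the neutral sector $w_c=0$ and $\sum_cw'_c=1$. Equation (\ref{complex}) gives
\begin{equation}
\gamma_\phi=\gamma_\sigma=\frac2r\,,\qquad\gamma_V=-\frac2r\,.
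\end{equation}
The quartic superpotential has cancelled against part of the exchange graph. What remains is attractive in both chiral multiplets and repulsive in the vector multiplet. Substituting in (\ref{main}) gives (\ref{sunlead}). No elementary mode is neutral, so these two multiplets are the lightest glueballs.

For the charged pair $f_1\otimes f_1$ and its conjugate, we have $\kappa=s=1$ and $t=u=0$. Thus
\begin{equation}\label{charged}
\gamma_\phi=\frac2{r-2}\,,\qquad\gamma_\sigma=\frac2{r+2}\qquad(N\neq4)\,.
\end{equation}
Both multiplets are bound for $N\geq5$. For $N=3$ only the $\sigma$ multiplet is.

For $N=4$ the pairs $f_1\otimes f_1$ and $f_{-1}\otimes f_{-1}$ have the same charge and mix. The diagonal elements are (\ref{charged}), and the off-diagonal element has $\kappa=s=t=u=1$. The odd combination has $\gamma_\phi=-2-2/r$ and $\gamma_\sigma=2-2/r$. The even one has
\begin{equation}
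\gamma_\phi=\frac4{r-2}+\frac2r+2\,,\qquad\gamma_\sigma=\frac4{r+2}+\frac2r-2\,.
\end{equation}
With a canonical metric $r=2$, so the first expression is singular and the second vanishes. Equations (\ref{Sp}) and (\ref{rsun}) instead give $r=2-3\epsilon\log2$. Both charged $\phi$ channels are then repulsive. Two charged $\sigma$ multiplets are bound, with $\gamma_\sigma=1$ and $\gamma_\sigma=\frac94\epsilon\log2$ at leading order.

\subsection{The splitting of the two glueball multiplets}
\label{splitsec}

The equality $\gamma_\phi=\gamma_\sigma$ holds for any constant center-symmetric metric. To lift it, we must keep the field dependence. In terms of $x$ the metric is $\delta_{ab}+k_{abc}\phi_c+\dots$, and (\ref{metric}) gives the totally symmetric tensor
\begin{equation}\label{kdef}
k_{abc}=\frac{\sqrt{LS}}{S^2}\,F_{abc}\,\bigl[1+O(\epsilon)\bigr]\,,\qquad F_{IJK}=\frac{\partial S_{IJ}}{\partial y_K}\,.
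\end{equation}
The holomorphic substitution $x_a=z_a-\frac14k_{abc}z_bz_c$ removes this term. The remaining field dependence of the metric affects $\Gamma^A$ only at $O(\epsilon^3)$. We can therefore use the amplitudes of Appendix \ref{appA}, with the shifted couplings
\begin{equation}
\delta\cW_{abc}=-\tfrac12(m_a+m_b+m_c)\,k_{abc}\,,\qquad
\delta\cW_{abcd}=-\tfrac12\sum_e\bigl(\cW_{abe}k_{cde}+5\text{ permutations}\bigr)\,.
\end{equation}

Only the components with charges $(1,1,-2)$, and their conjugates, enter the neutral channel. Set $\cW_{1,1,-2}\,k_{1,1,-2}=\lambda\xi$, which will turn out to be real. In the forward amplitude, the quartic coupling shifts by $-\lambda\xi$. The product of cubic couplings $U_c$ in the $u$-channel shifts by $-(2+r)m\lambda\xi$. Equations (\ref{Upp}) and (\ref{Uss}) then give
\begin{align}
\frac{\delta\cU_{\phi\phi}}{4m\lambda}&=-\xi+\frac{(2+r)(r+1)}{r^2}\,\xi=\frac{2+3r}{r^2}\,\xi\,,\nonumber\\
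\frac{\delta\cU_{\sigma\sigma}}{4m\lambda}&=\xi-\frac{(2+r)(r-1)}{r^2}\,\xi=\frac{2-r}{r^2}\,\xi\,.
\end{align}
The eigenvalues are $\gamma=-2\,\cU/(4m\lambda)$, so
\begin{equation}\label{nnlo}
\gamma_\phi=\frac2r\Bigl[1-\frac{3r+2}r\,\xi+O(\epsilon^3)\Bigr]\,,\qquad
\gamma_\sigma=\frac2r\Bigl[1+\frac{r-2}r\,\xi+O(\epsilon^3)\Bigr]\,.
\end{equation}
Here $r$ and $\lambda$ are defined with the exact couplings $S_p$. Two-loop corrections to $S_p$ are common to both channels and cancel in the ratio $\gamma_\sigma/\gamma_\phi=1+4\xi+O(\epsilon^3)$.

It remains to find $\xi$. Appendix \ref{appB} gives $F_{1,1,-2}=6N^{3/2}\Cl(\pi-2\pi/N)$. We also have $\cW_{1,1,-2}=m\sqrt{LS\ell_2/N}$, $\lambda=S\ell_1mL/N$ and, at leading order, $\sqrt{\ell_2}/\ell_1=\cot(\pi/N)$. Hence
\begin{equation}
\xi=6\,\epsilon^2\cot\frac\pi N\;\Cl\Bigl(\pi-\frac{2\pi}N\Bigr)>0\,,
\end{equation}
which establishes (\ref{split}). The $\sigma$ multiplet is the lightest glueball for every $N$. The difference of the two exponents is of order $\epsilon^2/\lambda$, so the ratio $E_\sigma/E_\phi$ is itself doubly exponentially large.

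\section{The other gauge groups}
\label{other}

We set $\hat S=1$ except where stated. A neutral elementary multiplet is the lightest glueball if $r_0<2$. If $r_0>2$, the lightest glueball is the bound multiplet with the largest $\gamma$.

\subsection{Symplectic and spin groups}

For $Sp(N)$ the affine diagram is a chain with $n_\nu=1$, and neighboring coroots have product $-2$. For $Spin(N)$, consider first the functions that take equal values on the two nodes of each fork. In both cases $\Delta$ is twice the Laplacian on a cycle of length $H$, restricted to functions even under $j\to-1-j$. The value of $H$ is given in Table \ref{tab}, and the average $\av{\cdot}$ becomes the uniform one. Therefore
\begin{equation}
f_p(j)=\sqrt2\cos\frac{2\pi p(j+\frac12)}H\,,\qquad\ell_p=8\sin^2\frac{\pi p}H\,,\qquad1\leq p<\frac H2\,.
\end{equation}
Each fork of $Spin(N)$ supports one more mode. It is odd on the two nodes of the fork, has eigenvalue $2$, and is charged under the center.

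For $Sp(N\geq2)$ and $Spin(N\geq9)$, the only light flavor is $f_1$. Since $f_1^2=1+f_2/\sqrt2$, there is a single weight $w=\frac12$, at $r=4\cos^2(\pi/H)\geq3$. Equation (\ref{real}) gives
\begin{equation}
\gamma_\phi=\frac1r+\frac1{r-2}\;>\;\gamma_\sigma=\frac1r+\frac1{r+2}\;>\;0\,.
\end{equation}
For $Sp(N)$ and even spin groups, the center contains an element reversing the diagram, under which $f_p\to(-1)^pf_p$. Thus $r_0=r>2$, and the $\phi$ multiplet is the lightest glueball. For odd spin groups, the center only exchanges the two nodes of the fork, so $f_1$ is neutral and $r_0=1$.

For $Spin(8)$ there are three light flavors with $\ell=2$, carrying the three nontrivial center charges. They equal $\pm\sqrt{3/2}$ on the outer nodes and vanish on the central one. They obey $f_1f_2=\sqrt{3/2}\,f_3$ and $f_i^2=1+f_4/\sqrt2$, where the neutral mode $f_4$ has $r=3$. The neutral tensors are $f_i\otimes f_i$, and there is no neutral vector channel.

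The diagonal elements follow from (\ref{real}) and are $\Gamma^\phi=\frac43$ and $\Gamma^\sigma=\frac8{15}$. The off-diagonal elements have $\kappa=\frac32$, with $s=\frac12$ at $r=3$ and $t=u=\frac32$ at $r=1$. They are $\Gamma^\phi=6$ and $\Gamma^\sigma=\frac65$. The triality singlet therefore has $(\gamma_\phi,\gamma_\sigma)=(\frac{40}3,\frac{44}{15})$. The triality doublet has $(-\frac{14}3,-\frac23)$ and does not bind.

For $Spin(7)$ the light flavor is the fork mode, $f=\pm\sqrt{5/2}$. It couples to the neutral modes $p=1,2$ with
\begin{equation}
r_p=\frac{5\mp\sqrt5}2\,,\qquad w_p=2\cos^2\frac{\pi p}5=2-\frac{r_p}2\,.
\end{equation}
Equation (\ref{real}) gives $\gamma_\sigma=16/19$ and $\gamma_\phi=0$. We show in Appendix \ref{appB} that the one-loop metric leaves $w_p$ unchanged and shifts $r_p$ by $-\frac32\epsilon\,r_p\log r_p$. Differentiating (\ref{real}), we find
\begin{equation}
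\gamma_\phi=3\epsilon\sum_{p=1,2}w_p\,r_p\log r_p\Bigl[\frac1{r_p^2}+\frac1{(r_p-2)^2}\Bigr]\simeq6.74\,\epsilon\,.
\end{equation}
This is positive, so the $\phi$ multiplet is bound.

\subsection{Exceptional groups}

For simply laced $G$, the $\sqrt{\ell_a}$ are the classical masses of affine Toda field theory, whose cubic couplings are known \cite{BCDS,Dorey,FLO}. In a basis of center eigenstates, a nonzero $\av{f_af_bf_c}$ has modulus $4A/\sqrt{\ell_a\ell_b\ell_c}$, where $A$ is the area of the triangle with sides $\sqrt{\ell_a},\sqrt{\ell_b},\sqrt{\ell_c}$. Every mode that couples to two light particles thus has weight
\begin{equation}\label{area}
w_c\ \text{or}\ w'_c=\frac{4-r_c}\ell\,.
\end{equation}
This also covers $F_4$ and $G_2$. Their Laplacians and averages (\ref{Delta}) coincide with those of $E_7$ and $E_6$, respectively, restricted to center-invariant functions.

The groups $G_2$, $F_4$, $E_7$ and $E_8$ have one light flavor. Writing $r_c=4\cos^2\theta_c$, the masses and nonzero couplings of \cite{BCDS} give
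\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|ccc}
$G$ & $\ell$ & $\theta_c$ & $w_c$\\ \hline
$G_2$ & $6-2\sqrt3$ & $\frac\pi3,\ \frac\pi{12}$ & $1.1830,\ 0.1057$\\
$F_4$ & $32\sin^2\frac\pi9\cos^2\frac{5\pi}{18}$ & $\frac\pi3,\ \frac{2\pi}9,\ \frac\pi{18}$ & $1.9397,\ 1.0686,\ 0.0780$\\
$E_7$ & $8\sin^2\frac\pi9$ & $\frac{5\pi}{18},\ \frac\pi{18}$ & $2.5083,\ 0.1289$\\
$E_8$ & $8\sqrt3\sin\frac\pi{30}\sin\frac\pi5$ & $\frac\pi3,\ \frac\pi5,\ \frac\pi{30}$ & $3.5238,\ 1.6233,\ 0.0513$
\end{tabular}
\end{center}
As a check, one can solve $\Delta f=\ell f$ recursively from the affine node. This gives $\av{f^4}=2.289$, $4.086$, $3.637$ and $6.198$, equal in each case to $1+\sum_cw_c$. Equation (\ref{real}) now yields the entries of Table \ref{tab}. The groups $G_2$, $F_4$ and $E_8$ have trivial center, so $r_0=1$. For $E_7$ the light flavor is charged, and $r_0=4\cos^2(5\pi/18)<2$.

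For $E_6$ the light flavors form a complex pair with $\ell=3-\sqrt3$. They couple to one neutral mode, with $r=2$ and $w=1+1/\sqrt3$. They also couple to charged modes with $r=1$ and $r=2+\sqrt3$, for which (\ref{area}) gives $\sum_cw'_c/r_c=3-1/\sqrt3$. From (\ref{complex}),
\begin{equation}
\gamma_\sigma=4-\frac4{\sqrt3}>0\,,\qquad\gamma_V=\sqrt3-5<0\,.
\end{equation}
The neutral mode sits exactly at threshold, where $\gamma_\phi$ is singular. Appendix \ref{appB} shows that the one-loop metric moves it to
\begin{equation}\label{e6}
r_0=2-3\epsilon\log2+O(\epsilon^2)\,.
\end{equation}
This detuning is much larger than $\lambda$, so (\ref{complex}) applies and gives $\gamma_\phi\simeq-4(1+1/\sqrt3)/(3\epsilon\log2)<0$. The elementary mode is thus the lightest $E_6$ glueball, and no $\phi$ multiplet is bound. This completes Table \ref{tab}.

\appendix

\section{Scattering in the UV theory}
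\label{appA}

With a canonical metric, only scalars are exchanged in the tree-level scattering of scalars. The potential is
\begin{equation}
V=\frac12\sum_c\Bigl|m_cx_c+\frac12\cW_{cab}x_ax_b+\frac16\cW_{cabd}x_ax_bx_d+\dots\Bigr|^2\,.
\end{equation}
Its nonzero third derivatives are
\begin{equation}
V_{\phi_a\phi_b\phi_c}=(m_a+m_b+m_c)\cW_{abc}\,,\qquad V_{\sigma_a\sigma_b\phi_c}=(m_a+m_b-m_c)\cW_{abc}\,.
\end{equation}
In this appendix, let $S_c=\cW_{ijc}\cW_{klc}$, $T_c=\cW_{ikc}\cW_{jlc}$ and $U_c=\cW_{ilc}\cW_{jkc}$. The fourth derivatives with respect to light fields are
\begin{align}
V_{\phi_i\phi_j\phi_k\phi_l}&=4m\cW_{ijkl}+\sum_c(S_c+T_c+U_c)\,,\nonumber\\
V_{\sigma_i\sigma_j\sigma_k\sigma_l}&=-4m\cW_{ijkl}+\sum_c(S_c+T_c+U_c)\,,\\
V_{\phi_i\sigma_j\phi_k\sigma_l}&=\sum_c(S_c-T_c+U_c)\,.\nonumber
\end{align}
The quantity $\cU$ is the quartic vertex plus, for each exchange, the product of two cubic vertices divided by $q^2-m_c^2$. At threshold $q^2=4m^2$ in the $s$-channel, and $q^2=0$ in the other two.

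For $\phi\phi$ scattering, the coefficient of $S_c$ is $1+(2m+m_c)^2/(4m^2-m_c^2)$. That of $T_c+U_c$ is $1-(2m+m_c)^2/m_c^2$. For $\sigma\sigma$ scattering one reverses the signs of $m_c$ and $\cW_{ijkl}$. Thus
\begin{align}
\cU_{\phi\phi}&=4m\Bigl\{\cW_{ijkl}+\sum_c\Bigl[\frac{S_c}{2m-m_c}-\frac{m_c+m}{m_c^2}(T_c+U_c)\Bigr]\Bigr\}\,,\label{Upp}\\
\cU_{\sigma\sigma}&=4m\Bigl\{-\cW_{ijkl}+\sum_c\Bigl[\frac{S_c}{2m+m_c}+\frac{m_c-m}{m_c^2}(T_c+U_c)\Bigr]\Bigr\}\,.\label{Uss}
\end{align}
In $\phi_i\sigma_j\to\phi_k\sigma_l$, the $s$- and $u$-channels exchange $\sigma_c$, with vertices $m_c\cW_{ijc}$ and so on. The $t$-channel exchanges $\phi_c$, with product of vertices $(4m^2-m_c^2)T_c$. The $U_c$ terms cancel, leaving
\begin{equation}\label{Ups}
\cU_{\phi\sigma}=4m^2\sum_c\Bigl[\frac{S_c}{4m^2-m_c^2}-\frac{T_c}{m_c^2}\Bigr]\,.
\end{equation}

\section{The one-loop metric in the vacuum}
\label{appB}

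Write $\delta S_{IJ}=S_{IJ}-S\delta_{IJ}$, and let $\{x\}$ denote the fractional part of $x$. In the vacuum, (\ref{metric}) gives
\begin{equation}
\delta S_{IJ}=\frac32\sum_\alpha\alpha_I\alpha_J\,\psi(\{\alpha\cdot\rho/h\})\,,\qquad
F_{IJK}=\frac32\sum_\alpha\alpha_I\alpha_J\alpha_K\,\psi'(\{\alpha\cdot\rho/h\})\,,
\end{equation}
where the sums now run over all roots. To first order, $\delta\ell_a/\ell_a=\bar v_a\cdot\delta S\,v_a/S$. We use Gauss's identities, valid for $0<p<n$,
\begin{equation}\label{gauss}
\sum_{q=1}^{n-1}\psi\Bigl(\frac qn\Bigr)=-(n-1)\gamma_E-n\log n\,,\qquad
\sum_{q=1}^{n-1}\psi\Bigl(\frac qn\Bigr)\cos\frac{2\pi pq}n=\gamma_E+n\log\Bigl(2\sin\frac{\pi p}n\Bigr)\,.
\end{equation}

\subsection*{$SU(N)$}

The roots are $\alpha=\alpha_\nu+\dots+\alpha_{\nu+q-1}$, with $\nu\in\Z_N$ and $1\leq q<N$. They have $\{\alpha\cdot\rho/N\}=q/N$. A geometric sum gives
\begin{equation}
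\alpha\cdot v_p=\frac2{\sqrt N}\sin\frac{\pi|p|q}N\;e^{2\pi ip\,[\nu+(q-1)/2]/N}\,.
\end{equation}
Thus $S_p-S=6\sum_q\sin^2(\pi pq/N)\,\psi(q/N)$, and (\ref{gauss}) gives (\ref{Sp}).

In $F_{1,1,-2}$ the phases cancel. Using $\psi'(q/N)=N^2\sum_{j\geq0}(q+jN)^{-2}$, we find
\begin{equation}
F_{1,1,-2}=12N^{3/2}\sum_{n\geq1}\frac1{n^2}\sin^2\frac{\pi n}N\sin\frac{2\pi n}N
=3N^{3/2}\Bigl[2\Cl\Bigl(\frac{2\pi}N\Bigr)-\Cl\Bigl(\frac{4\pi}N\Bigr)\Bigr]\,.
\end{equation}
The duplication formula $\Cl(2\theta)=2\Cl(\theta)-2\Cl(\pi-\theta)$ turns this into $6N^{3/2}\Cl(\pi-2\pi/N)$.

\subsection*{$Spin(7)$}

The positive roots are $e_I\pm e_J$ with $I<J$, and $e_I$. The holonomy is $\rho/h=(\frac12,\frac3{10},\frac1{10})$. Define $\Psi(x)=\psi(x)+\psi(1-x)+2\gamma_E$, with $\Psi_1=\Psi(\frac15)$ and $\Psi_2=\Psi(\frac25)$. The duplication formula for $\psi$ gives
\begin{equation}
\Psi(\tfrac12)=-4\log2\,,\qquad\Psi(\tfrac3{10})=2\Psi_2-\Psi_1-4\log2\,,\qquad\Psi(\tfrac1{10})=2\Psi_1-\Psi_2-4\log2\,.
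\end{equation}
Up to a multiple of the identity in $\delta S$, we then have
\begin{equation}
\delta S=\frac32\begin{pmatrix}0&0&0\\0&\Psi_2&\Psi_2-\Psi_1\\0&\Psi_2-\Psi_1&\Psi_1\end{pmatrix},\qquad
\sum_\nu n_\nu\alpha_\nu^\vee\otimes\alpha_\nu^\vee=\begin{pmatrix}2&0&0\\0&4&-2\\0&-2&6\end{pmatrix}.
\end{equation}
These matrices commute, so the eigenfunctions and the weights $w_p$ do not change. On the modes with $\ell_p=5\mp\sqrt5$, the eigenvalues of $\delta S$ are $\frac34[\Psi_1+\Psi_2\mp\sqrt5(\Psi_1-\Psi_2)]$. By (\ref{gauss}), $\Psi_1+\Psi_2=-5\log5$ and $\Psi_1-\Psi_2=-2\sqrt5\log\frac{1+\sqrt5}2$. The eigenvalues therefore equal $-\frac{15}2\log r_p$, which gives $\delta r_p=-\frac32\epsilon\,r_p\log r_p$.

\subsection*{$E_6$}

Denote the outer, middle and central nodes by $o_a$, $m_a$ and $c$, where $a=1,2,3$ labels the legs, and let $\Sigma=m_1+m_2+m_3$. On these nodes, the light mode has $\alpha_\nu\cdot v=(\omega^a,\,\mu\omega^a,\,0)$, with $\omega=e^{2\pi i/3}$ and $\mu=(\sqrt3-1)/2$. The neutral mode has $\alpha_\nu\cdot v=(1,\,\mu,\,-1-2\mu)$, with $\mu=\sqrt3-2$. In both cases $|v|^2=2(1+\mu+\mu^2)$.

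Let $\tau_q=\sum|\alpha\cdot v|^2$, summed over the roots of height $q$ mod $12$, so that $\tau_{12-q}=\tau_q$. With $a\neq b$, the roots and sums are
\begin{center}\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|l|l|l}
$q$ & roots & $\tau_q$, light & $\tau_q$, neutral\\ \hline
1 & $o_a,\ m_a,\ c$ & $3+3\mu^2$ & $4+4\mu+7\mu^2$\\
2 & $o_a+m_a,\ m_a+c$ & $3(1+\mu)^2+3\mu^2$ & $6(1+\mu)^2$\\
3 & $o_a+m_a+c,\ m_a+m_b+c$ & $3(1+\mu)^2+3\mu^2$ & $3+3\mu^2$\\
4 & $o_a+m_a+m_b+c,\ \Sigma+c$ & $6(1+\mu+\mu^2)$ & $(1-\mu)^2$\\
5 & $o_a+o_b+m_a+m_b+c,\ o_a+\Sigma+c,\ \Sigma+2c$ & $3(1+\mu)^2+3$ & $7+4\mu+4\mu^2$\\
6 & $o_a+o_b+\Sigma+c,\ o_a+\Sigma+2c$ & $6$ & $6(1+\mu)^2$
\end{tabular}
\end{center}
Dividing by $|v|^2$ gives, for the light and the neutral mode respectively,
\begin{equation}
\bigl(2-\tfrac{\sqrt3}2,\,2,\,2,\,3,\,2+\tfrac{\sqrt3}2,\,2\bigr)\,,\qquad
\bigl(3-\tfrac{\sqrt3}2,\,2,\,2,\,1,\,3+\tfrac{\sqrt3}2,\,2\bigr)\,.
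\end{equation}
In each case the sum over $q=1,\dots,11$ is $2h=24$, as it must be. The difference between the neutral and light expectation values of $\delta S$ is
\begin{equation}
\frac32\Bigl[\sum_{q=1,5,7,11}\psi\Bigl(\frac q{12}\Bigr)-2\psi\Bigl(\frac13\Bigr)-2\psi\Bigl(\frac23\Bigr)\Bigr]=-18\log2\,,
\end{equation}
where we used the first identity in (\ref{gauss}) for $n=2,3,4,6,12$. Since $\epsilon=12/S$, this gives (\ref{e6}).

\begin{thebibliography}{99}

\bibitem{SW} N.~Seiberg and E.~Witten, \emph{Gauge dynamics and compactification to three dimensions}, hep-th/9607163.

\bibitem{DHK} N.~M.~Davies, T.~J.~Hollowood and V.~V.~Khoze, \emph{Monopoles, affine algebras and the gluino condensate}, hep-th/0006011.

\bibitem{Unsal} M.~\"Unsal, \emph{Magnetic bion condensation: a new mechanism of confinement and mass gap in four dimensions}, arXiv:0709.3269.

\bibitem{Notes} E.~Poppitz, \emph{Notes on confinement on $R^3\times S^1$: from Yang-Mills, super-Yang-Mills, and QCD(adj) to QCD(F)}, arXiv:2111.10423.

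\bibitem{Simon} B.~Simon, \emph{The bound state of weakly coupled Schr\"odinger operators in one and two dimensions}, Annals Phys.\ {\bf 97} (1976) 279.

\bibitem{ACPY} K.~Aitken, A.~Cherman, E.~Poppitz and L.~G.~Yaffe, \emph{QCD on a small circle}, arXiv:1707.08971.

\bibitem{AP} M.~M.~Anber and E.~Poppitz, \emph{New nonperturbative scales and glueballs in confining supersymmetric gauge theories}, arXiv:1711.00027.

\bibitem{Misumi} T.~Misumi, \emph{Glueball bound state and mass gap at weak coupling in SU(2) lattice gauge theory on $\R^2\times T^2$ with 't Hooft flux}, arXiv:2612.00849.

\bibitem{FGS} G.~R.~Farrar, G.~Gabadadze and M.~Schwetz, \emph{On the effective action of N=1 supersymmetric Yang-Mills theory}, hep-th/9711166.

\bibitem{PSU} E.~Poppitz, T.~Sch\"afer and M.~\"Unsal, \emph{Continuity, deconfinement, and (super) Yang-Mills theory}, arXiv:1205.0290.

\bibitem{APT} M.~M.~Anber, E.~Poppitz and B.~Teeple, \emph{Deconfinement and continuity between thermal and (super) Yang-Mills theory for all gauge groups}, arXiv:1406.1199.

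\bibitem{APglobal} M.~M.~Anber and E.~Poppitz, \emph{On the global structure of deformed Yang-Mills theory and QCD(adj) on $\R^3\times\S^1$}, arXiv:1508.00910.

\bibitem{BJRW} S.~R.~Behbahani, M.~Jankowiak, T.~Rube and J.~G.~Wacker, \emph{Nearly supersymmetric dark atoms}, arXiv:1009.3523.

\bibitem{Jackiw} R.~Jackiw, \emph{Delta function potentials in two- and three-dimensional quantum mechanics}, in \emph{M.~A.~B.~B\'eg Memorial Volume}, World Scientific (1991).

\bibitem{Kaplan} D.~B.~Kaplan, \emph{Five lectures on effective field theory}, nucl-th/0510023.

\bibitem{Fring} A.~Fring, \emph{Couplings in affine Toda field theories}, hep-th/9212107.

\bibitem{CP} A.~Cherman and E.~Poppitz, \emph{Emergent dimensions and branes from large-N confinement}, arXiv:1606.01902.

\bibitem{BCDS} H.~W.~Braden, E.~Corrigan, P.~E.~Dorey and R.~Sasaki, \emph{Affine Toda field theory and exact S-matrices}, Nucl.\ Phys.\ B {\bf 338} (1990) 689.

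\bibitem{Dorey} P.~Dorey, \emph{Root systems and purely elastic S-matrices}, Nucl.\ Phys.\ B {\bf 358} (1991) 654.

\bibitem{FLO} A.~Fring, H.~C.~Liao and D.~I.~Olive, \emph{The mass spectrum and coupling in affine Toda theories}, Phys.\ Lett.\ B {\bf 266} (1991) 82.

\end{thebibliography}

\end{document}
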